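\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\fh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Erta\c s--Kardar Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coupled KPZ equations of Erta\c s and Kardar at their Galilean invariant passive point, where a randomly forced scalar is advected by the slope of a solution to the KPZ equation. A one-loop calculation from 1992 predicts that the scalar has roughness exponent $3/4$, while later simulations of a related particle model gave $1/2$. We determine the scaling limit. Jointly with the KPZ height, the scalar converges to a Brownian motion indexed by the geodesic tree of the directed landscape, with an explicit diffusion constant. Its increments reach a steady state, whose roughness exponent is $3/4$ and whose scaling limit has tails of index $4/3$. The structure function of order $q$ has exponent $\min(3q/4,1)$, so that second moments do display the value $1/2$. The proof rests on two results on the continuum directed polymer: polymers agree in total variation wherever their limiting geodesics meet, and their overlap obeys a law of large numbers.
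\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An elastic line dragged through a noisy medium fluctuates both along and across its direction of motion. Erta\c s and Kardar \cite{EK92,EK93} described the two displacements by
\begin{equation}\label{e:EK}
\begin{aligned}
\partial_t h&=K_\parallel\partial_x^2h+\tfrac{\lambda_\parallel}2(\partial_xh)^2+\tfrac{\lambda_\times}2(\partial_xg)^2+\xi\,,\\
\partial_t g&=K_\perp\partial_x^2g+\lambda_\perp\,\partial_xh\,\partial_xg+\eta\,,
\end{aligned}
\end{equation}
where $\xi$ and $\eta$ are independent space-time white noises. This two-component version of the Kardar--Parisi--Zhang (KPZ) equation has since reappeared in the study of sliding particles, spin chains and polariton condensates, see \cite{RDKS}. For one component the large-scale picture is complete. Height, space and time scale as $1:2:3$, and the limit is the KPZ fixed point \cite{MQR}, which can be built from the directed landscape \cite{DOV,Wu}. For two components it is a long-standing question which limits occur.

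We are concerned with the case $\lambda_\times=0$, in which $h$ solves the KPZ equation and $g$ is a forced passive scalar in a Burgers flow. For $\lambda_\perp/\lambda_\parallel>0$, the one-loop renormalisation group predicts that $g$ has dynamical exponent $3/2$ and roughness exponent $3/4$ \cite{EK92}, see also \cite{Bar}. The flow is attracted to the point $\lambda_\perp=\lambda_\parallel$, $K_\perp=K_\parallel$ \cite{DK}, where a change of units turns \eqref{e:EK} into
\begin{equation}\label{e:main}
\partial_t h=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi\,,\qquad
\partial_t g=\tfrac12\partial_x^2g+\partial_xh\,\partial_xg+\eta\,.
\end{equation}
This system is Galilean invariant, which accounts for the dynamical exponent. As Drossel and Kardar \cite{DK} pointed out, the symmetry does not fix the roughness exponent, and their simulations of a particle model gave $1/2$ instead of $3/4$. In this article we settle the question for \eqref{e:main} and identify the scaling limit of $g$.

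\subsection{The passive component and its scaling limit}

As usual, solutions are understood in the Cole--Hopf sense. Formally, $e^h$ solves the stochastic heat equation $\partial_tZ=\frac12\partial_x^2Z+Z\xi$, and $ge^h$ solves the same equation with the additional source $e^h\eta$. Let $Z(s,y;t,x)$ be the Green's function of this equation. Following Duhamel's formula, we set $e^{h(t,x)}=\int e^{h(0,y)}Z(0,y;t,x)\,dy$ and
\begin{equation}\label{e:CH}
g(t,x)=\int P^{t,x}_0(y)\,g(0,y)\,dy+\int_0^t\!\!\int P^{t,x}_s(y)\,\eta(ds,dy)\,,\qquad
P_s^{t,x}(y)=\frac{e^{h(s,y)}Z(s,y;t,x)}{e^{h(t,x)}}\,.
\end{equation}
The last integral is a Wiener integral conditionally on $\xi$. The kernel $P^{t,x}_s$ is the density at time $s$ of the continuum directed polymer \cite{AKQ} running backwards from $(t,x)$. The polymers are therefore the characteristics of $g$.

Formula \eqref{e:CH} suggests what the limit should be. A polymer is localised in a region of size one, so it collects a Gaussian amount of noise, with variance proportional to $t$. Two polymers started at distance $x$ should merge after a time of order $x^{3/2}$ and collect the same noise from then on. Increments of $g$ should thus be of order $x^{3/4}$, and we set
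\begin{equation}\label{e:scaling}
h_N(t,x)=N^{-1}\big(h(2N^3t,2N^2x)+N^3t/12\big)\,,\qquad g_N(t,x)=N^{-3/2}g(2N^3t,2N^2x)\,.
\end{equation}

Let $\cL(s,y;t,x)$ be the directed landscape, and let $f,\varphi$ be continuous functions of at most linear growth. The KPZ fixed point started from $\fh(0,\cdot)=f$ is $\fh(t,x)=\sup_y(f(y)+\cL(0,y;t,x))$. For $z=(t,x)$ and $s\in[0,t)$, let $\pi_z(s)$ be the leftmost maximiser of $\fh(s,\cdot)+\cL(s,\cdot\,;z)$. The paths $\pi_z$ are the backward geodesics, and they coalesce when they meet.

\begin{definition}\label{d:FP}
The \emph{Erta\c s--Kardar fixed point} started from $(f,\varphi)$ is the pair $(\fh,G)$ where, conditionally on $\cL$, the field $G$ on $(0,\infty)\times\R$ is Gaussian with mean $\varphi(\pi_z(0))$ and covariance
\[
\operatorname{Cov}\big(G(z),G(z')\,|\,\cL\big)=\tfrac13\,\Leb\{s\in(0,t\wedge t')\,:\,\pi_z(s)=\pi_{z'}(s)\}\,.
\]
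\end{definition}

In other words, $G$ is a Brownian motion indexed by the forest of geodesics.

\subsection{Main results}

Our first result is the convergence of \eqref{e:main}.

\begin{theorem}\label{t:conv}
Let $f,\varphi$ be as above and, for $N\ge1$, start \eqref{e:main} from the data for which $(h_N,g_N)(0,\cdot)=(f,\varphi)$. As $N\to\infty$, the finite-dimensional distributions of $(h_N,g_N)$ converge to those of $(\fh,G)$.
\end{theorem}

By conditioning, the theorem extends to random data independent of the noises. For instance, if $g(0,\cdot)=0$ and $h(0,\cdot)$ is flat or Brownian, then $g(t,0)/\sqrt{t/6}$ converges to a standard Gaussian.

In the next two theorems, $h(0,\cdot)$ is a standard two-sided Brownian motion and $g(0,\cdot)=0$. Accordingly, $f$ is a Brownian motion of variance $2$ and $\varphi=0$. The first of them gives the roughness exponent of the steady state.

\begin{theorem}\label{t:steady}
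As $t\to\infty$, the processes $g(t,\cdot)-g(t,0)$ and $G(t,\cdot)-G(t,0)$ converge, in the sense of finite-dimensional distributions, to limits $g^\infty$ and $G^\infty$. In the same sense,
\[
N^{-3/2}g^\infty(2N^2\,\cdot)\longrightarrow G^\infty\qquad\text{as }N\to\infty\,.
\]
The process $G^\infty$ is self-similar with exponent $3/4$, and $\P(|G^\infty(1)|>u)=u^{-4/3+o(1)}$ as $u\to\infty$.
\end{theorem}

In particular, the limit is not Gaussian and has infinite variance. At finite times, the heavy tail makes the measured exponent depend on the moment that is used.

\begin{theorem}\label{t:multi}
For every $q>0$, the limit $\mathcal S_q(x)=\lim_{N\to\infty}\E|g_N(1,x)-g_N(1,0)|^q$ exists, and
\[
\mathcal S_q(x)=x^{\min(3q/4,\,1)+o(1)}\qquad\text{as }x\downarrow0\,.
\]
For $q<4/3$ one has, more precisely, $\mathcal S_q(x)\sim c_q\,x^{3q/4}$ with $c_q\in(0,\infty)$.
\end{theorem}

Thus typical increments obey the prediction of Erta\c s and Kardar, whereas $\mathcal S_2(x)^{1/2}=x^{1/2+o(1)}$. The value $1/2$ in \cite{DK} was extracted from a two-point function, so Theorem~\ref{t:multi} offers an explanation of the discrepancy. We make no claim about their particle model itself.

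\subsection{The universality class and further remarks}

To our knowledge, none of these exponents had been established rigorously. In the phase diagram of Roy, Dhar, Kulkarni and Spohn \cite{RDKS}, \eqref{e:main} is the point $(X,Y,T)=(1,0,1)$. It lies on the boundary of the stable region, at the end of a half-line on which they argue that the limit consists of two independent KPZ fields. Our theorems show that the endpoint is in a different class. The trilinear condition, under which coupled KPZ equations have a Brownian invariant measure \cite{FH}, fails for \eqref{e:main}. The renormalisation group suggests that $(\fh,G)$ also describes \eqref{e:EK} for all $\lambda_\times=0$ and $\lambda_\perp/\lambda_\parallel>0$. We do not prove this, since our method needs \eqref{e:CH}.

The closest relative of $G$ is the Brownian Castle of Cannizzaro and Hairer \cite{CH23}, a Brownian motion indexed by the Brownian Web, whose roughness exponent is $1$. There the characteristics of the microscopic model are coalescing random walks, which carry the same noise once they have met. Here they are random measures, and the covariance of $g$ is their overlap, a quantity that lives on the scale $1$. The known convergence of polymers to geodesics \cite{DZ,Wu} concerns the scale $N^2$ and does not determine it.

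We bridge this gap in two steps. First, we show that polymers whose geodesics meet are close in total variation. The argument compares them with coupled stationary solutions, a technique developed for last passage percolation in \cite{BCS,BBS}, and uses the explicit joint law found in \cite{GRSS}. Coalescence estimates for discrete and semi-discrete polymers are given in \cite{RSS,RSZZ}. Second, we prove a law of large numbers for the overlap. At a single time, the local limit of the polymer was found by Das and Zhu \cite{DZ}, and the mean overlap of this limit is known from the Sinai model \cite{MLD}. What we need in addition is that the local shape is asymptotically independent of the landscape and of the shape at other times. We obtain this by counting four-cycles, as in the theory of quasi-random graphs \cite{CGW}.

Finally, the index $4/3$ reflects the tail exponent $2/3$ of the coalescence time of geodesics. This exponent is known for exponential last passage percolation \cite{Pim,BSS}, and we include a short direct proof of the version that we use.

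\subsection{Outline of the paper}

Section~\ref{s:prelim} collects the results we quote and some a priori bounds. Section~\ref{s:coal} establishes microscopic coalescence, and Section~\ref{s:overlap} the law of large numbers. The three theorems are proved in Section~\ref{s:proofs}. The appendix contains two estimates on Brownian motion.

\subsection*{Notations}

A $\BM(\theta)$ is a two-sided Brownian motion with variance $2$ per unit length and drift $\theta$, vanishing at the origin. Given a function $F$, we write $\mu_N[F]=e^{NF}/\int e^{NF}$, and we identify densities with measures. For functions $u,v$ on $\R$ we set
\[
\ov uv=\frac1{2N^2}\int uv\,,\qquad m(u)=\frac1{2N^2}\Big(\int|u|^3\Big)^{1/2}.
\]
The Cauchy--Schwarz and Minkowski inequalities give
\begin{equation}\label{e:interp}
\ov uu\le\|u\|_{L^1}^{1/2}\,m(u)\,,\qquad m(u-v)\le2\big(m(u)+m(v)\big)\,.
\end{equation}
We write $F\preceq_\delta F'$ on an interval $J$ if $F(y')-F(y)\le F'(y')-F'(y)+\delta$ for all $y<y'$ in $J$. The norm of $L^k(\P)$ is denoted by $\|\cdot\|_k$.

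\section{The polymer and the directed landscape}\label{s:prelim}

This section rewrites the problem in macroscopic variables, states the results taken from the literature, and derives the bounds that allow us to work on compact sets.

\subsection{Known results}\label{s:known}

Define
\[
\cL_N(s,y;t,x)=N^{-1}\log\big(2N^2e^{N^3(t-s)/12}Z(2N^3s,2N^2y;2N^3t,2N^2x)\big)\,,
\]
and, for $r<s$,
\[
T^N_{r,s}k(y)=N^{-1}\log\int e^{N(k(w)+\cL_N(r,w;s,y))}\,dw\,,\qquad T_{r,s}k(y)=\sup_w\big(k(w)+\cL(r,w;s,y)\big)\,.
\]
Then $h_N(s,\cdot)=T^N_{0,s}f$, and the rescaled polymer density is $p^z_s=\mu_N[h_N(s,\cdot)+\cL_N(s,\cdot\,;z)]$. By \eqref{e:CH}, conditionally on $\xi$ the field $g_N$ is Gaussian, with
\begin{equation}\label{e:cov}
\E[g_N(z)|\xi]=\int p_0^z\,\varphi\,,\qquad\operatorname{Cov}\big(g_N(z),g_N(z')\,|\,\xi\big)=2\int_0^{t\wedge t'}\ov{p^z_s}{p^{z'}_s}\,ds\,.
\end{equation}

\begin{theorem}\label{t:inputs}
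Let $\Gamma$ denote the heat kernel.
\begin{enumerate}
\item \cite{AJRS} $Z$ is continuous and positive, and satisfies the Chapman--Kolmogorov equation. Its restrictions to non-overlapping time intervals are independent. The law of $Z/\Gamma$ is invariant under translations, shears, reflection of space and reversal of time. For every $k\in\R$, $\E(Z/\Gamma)^k$ is bounded uniformly over $0<t-s\le1$. For $x<x'$, the ratio $Z(s,y;t,x')/Z(s,y;t,x)$ is non-decreasing in $y$.
\item \cite{Wu} $\cL_N\to\cL$ in law, for the topology of locally uniform convergence.
\item \cite{BG}, \cite[Theorem 1.1]{GRSS} Up to an additive constant, $T^N_{r,s}$ preserves the law of an independent $\BM(\theta)$. More generally, let $\theta>0$, let $U$ and $V$ be an independent $\BM(-\theta)$ and $\BM(\theta)$, and set
\begin{equation}\label{e:pair}
W=V-U\,,\qquad M_N(y)=N^{-1}\log\int_{-\infty}^ye^{NW}\,.
\end{equation}
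Up to additive constants, $U+M_N$ is a $\BM(\theta)$ and $T^N_{r,s}$ preserves the joint law of $(U,U+M_N)$.
\item \cite{BQS,BCFV} If $B$ is an independent $\BM(0)$ and $2N^3\ell\ge1$, then $\E|T^N_{0,\ell}B(0)|^2\le C\ell^{2/3}$.
\end{enumerate}
\end{theorem}

In (4), the variance bound comes from \cite{BQS}. The mean of the stationary height is linear in time, and \cite{BCFV} identifies its slope as $-1/24$.

A pair of functions which, up to additive constants, has the law of $(U,U+M_N)$ will be called a \emph{stationary pair}. As $N\to\infty$, $M_N$ converges locally uniformly to $M(y)=\max_{v\le y}W(v)$. By time reversal, every statement about $T^N$ has a counterpart for the evolution that runs backwards in time.

From \cite{DOV} we use the composition law of $\cL$, the independence of its increments and its symmetries. We also use the bound $|\cL(0,y;1,x)+(x-y)^2|\le\mathcal C\log^2(2+|x|+|y|)$, where $\mathcal C$ has moments of all orders \cite[Corollary 10.7]{DOV}. The increments of $\cL(s,\cdot\,;t,x)$ are locally absolutely continuous with respect to Brownian motion \cite{CH14}. Hence, for fixed $z$ and $s$, the maximiser $\pi_z(s)$ is almost surely unique. If $B$ is an independent $\BM(\theta)$ and $\ell=s-r$, the symmetries give
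\begin{equation}\label{e:argmax}
\operatorname{argmax}\big(B+\cL(r,\cdot\,;s,y)\big)\overset{\rm law}=y+\theta\ell/2+\ell^{2/3}\zeta\,,
\end{equation}
where the law of $\zeta$ is fixed and, by the bound above, has moments of all orders.

It suffices to prove convergence along an arbitrary sequence $N\to\infty$. By Skorokhod's theorem we may therefore assume that $\cL_N\to\cL$ almost surely. Auxiliary Brownian motions are always independent of $\cL$ and of all the $\cL_N$.

\subsection{A priori bounds}

We begin with a quantitative form of \eqref{e:argmax} at finite $N$.

\begin{lemma}\label{l:exit}
Let $B$ be an independent $\BM(\theta)$, let $\ell=s-r\ge1/(2N^3)$ and $K\ge1$. With probability at least $1-CK^{-3}$, the measure $\mu_N[B+\cL_N(r,\cdot\,;s,y)]$ gives mass at most $2\exp(-NK^2\ell^{1/3}/2)$ to the set $\{w:|w-y-\theta\ell/2|>K\ell^{2/3}\}$.
\end{lemma}

\begin{proof}
By shear and translation invariance we can take $r=y=\theta=0$. Let $F^\vartheta$ be the value at $0$ of $T^N_{0,\ell}$ applied to $w\mapsto B(w)+\vartheta w$. By shear invariance, $F^\vartheta-\vartheta^2\ell/4$ has the law of $T^N_{0,\ell}B(\vartheta\ell/2)$. By Theorem~\ref{t:inputs}(3)--(4), its second moment is at most $C(\ell^{2/3}+|\vartheta|\ell)$.

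Take $R=K\ell^{2/3}$ and $\vartheta=2R/\ell$. The mass of $(R,\infty)$ is at most
\[
\exp\big(N(F^\vartheta-F^0-\vartheta R)\big)=\exp\big(N(\mathcal E-K^2\ell^{1/3})\big)\,,\qquad\text{where }\E\,\mathcal E^2\le CK\ell^{2/3}\,.
\]
Chebyshev's inequality and symmetry give the claim.
\end{proof}

Call a sequence of random continuous functions $k_N$ \emph{tame with limit $k$} if $k_N\to k$ locally uniformly in probability and $k_N(w)\le K_N+c|w|$, for a constant $c$ and a tight sequence $K_N$. Both components of $(U,U+M_N)$ are tame.

\begin{lemma}\label{l:tame}
Let $k_N$ be tame with limit $k$ and let $r<s$. Then $T^N_{r,s}k_N$ is tame with limit $T_{r,s}k$. Moreover, for $y\in\R$ and $\delta>0$, let $E$ be the set of points at distance more than $\delta$ from the maximisers of $k+\cL(r,\cdot\,;s,y)$. Then, in probability,
\[
\int_E(1+|w|)\,\mu_N[k_N+\cL_N(r,\cdot\,;s,y)](w)\,dw\longrightarrow0\,.
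\]
\end{lemma}

\begin{proof}
Let $B$ be an auxiliary $\BM(0)$. Almost surely, $c|w|\le K+\max_\pm(B(w)\pm(c+1)w)$ for some finite $K$. The image under $T^N_{r,s}$ of each of the two functions in the maximum is a $\BM(\pm(c+1))$ plus a constant. This constant is tight by the second moment bound in the previous proof. Hence $T^N_{r,s}(c|\cdot|)(y)\le K_N'+(c+2)|y|$ for all $y$, with $K_N'$ tight. This gives the growth bound for $T^N_{r,s}k_N$. Applied with $c+2$ in place of $c$, it also gives
\[
\int_{|w|>R}e^{N(k_N(w)+|w|+\cL_N(r,w;s,y))}\,dw\le\exp\big(N(K''_N+(c+4)|y|-R)\big)\,,
\]
with $K_N''$ tight. The remaining claims follow from Laplace's method on $[-R,R]$, upon letting $R\to\infty$.
\end{proof}

In particular, $h_N(s,\cdot)$ is tame with limit $\fh(s,\cdot)$, and $p^z_s$ concentrates at $\pi_z(s)$. The next lemma shows that it does not concentrate on scales smaller than the microscopic one.

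\begin{lemma}\label{l:moments}
For every $k\ge1$ there is $C_k$, independent of $f$, of $N\ge1$ and of $z=(t,x)$, such that $\|m(p_s^z)\|_k\le C_k(1+s^{-1/2}+(t-s)^{-1/2})$ for $0<s<t$.
\end{lemma}

\begin{proof}
We work in the original variables, in which $m(p)^2=\int P^3$. Let $r=\frac12\min(1,s,t-s)$ and $\tilde Z=Z/\Gamma$, and condition on the noise outside the time interval $[s-r,s+r]$. Let $\nu$ be the probability measure proportional to $e^{h(s-r,w)}\Gamma(2r,w'-w)Z(s+r,w';t,x)\,dw\,dw'$. Let $\gamma^{w,w'}$ be the density of the midpoint of a Brownian bridge of duration $2r$ from $w$ to $w'$. Then
\[
P^{t,x}_s(y)=\frac{\int\gamma^{w,w'}(y)\,\tilde Z(s-r,w;s,y)\,\tilde Z(s,y;s+r,w')\,\nu(dw,dw')}{\int\tilde Z(s-r,w;s+r,w')\,\nu(dw,dw')}\,.
\]
The factors $\tilde Z$ are independent of $\nu$. We apply Minkowski's inequality to the numerator and Jensen's inequality to the reciprocal of the denominator. By Theorem~\ref{t:inputs}(1), the conditional $L^k$ norm of $P^{t,x}_s(y)$ is at most $C_k\bar\gamma(y)$, where $\bar\gamma=\int\gamma^{w,w'}d\nu$. Since $\bar\gamma$ is a probability density bounded by $Cr^{-1/2}$, we obtain $\|\int P^3\|_k\le C_k/r$. The claim follows, as passing to macroscopic variables only shortens time intervals.
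\end{proof}

\section{Microscopic coalescence}\label{s:coal}

We now show that, near its localisation site, a polymer has a shape which depends neither on its starting point nor on the initial condition, and which can be read off two independent Brownian motions.

\subsection{Comparison with stationary solutions}

Fix $r<s$ and abbreviate $\mu^k_y=\mu_N[k+\cL_N(r,\cdot\,;s,y)]$ and $T=T^N_{r,s}$. The following lemma is deterministic.

\begin{lemma}\label{l:compare}
Let $J=[-R,R]$. Suppose that $\mu^{k^+}_{-R}[R',\infty)\ge e^{-\delta}$ and $\mu^{k^-}_{R}(-\infty,-R']\ge e^{-\delta}$. Then
\[
Tk^-\preceq_{\delta/N}\cL_N(r,w;s,\cdot)\preceq_{\delta/N}Tk^+\quad\text{on $J$, for all $|w|\le R'$.}
\]
If moreover $\mu^k_{-R}[-R',\infty)\ge e^{-\delta}$ and $\mu^k_R(-\infty,R']\ge e^{-\delta}$, then $Tk^-\preceq_{2\delta/N}Tk\preceq_{2\delta/N}Tk^+$ on $J$.
\end{lemma}

\begin{proof}
Let $y<y'$ and $\Lambda(w)=\exp\big(N(\cL_N(r,w;s,y')-\cL_N(r,w;s,y))\big)$. By Theorem~\ref{t:inputs}(1), $\Lambda$ is non-decreasing, so that $\mu^k_y$ is stochastically increasing in $y$. For any $k$,
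\[
e^{N(Tk(y')-Tk(y))}=\int\Lambda\,d\mu^k_y=\Big(\int\Lambda^{-1}d\mu^k_{y'}\Big)^{-1}.
\]
For every $w$, this quantity therefore lies between $\Lambda(w)\,\mu^k_y[w,\infty)$ and $\Lambda(w)/\mu^k_{y'}(-\infty,w]$. Applying this to $k^\pm$ gives the first claim. Applying it to $k$, with $w=\pm R'$, gives the second.
\end{proof}

\subsection{Flat points}

The difference of a stationary pair is either macroscopically large or microscopically negligible.

\begin{lemma}\label{l:dichotomy}
Let $(H^-_N,H^+_N)$ be stationary pairs and suppose that $D_N=H^+_N-H_N^-$ converges in probability to $D$. For $a<b$, we have $N(D_N(b)-D_N(a))\to0$ in probability on the event $\{D(b)=D(a)\}$.
\end{lemma}

\begin{proof}
By \eqref{e:pair}, $N(M_N(b)-M_N(a))=\log(1+e^{N\gamma_N})$, where $\gamma_N$ converges almost surely to $\gamma=\max_{[a,b]}W-M(a)$. Since $\gamma\neq0$ almost surely, for all $\delta,\delta'>0$ we have
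\[
\limsup_{N\to\infty}\P\big(\delta/N<D_N(b)-D_N(a)\le\delta'\big)\le\P(0<\gamma\le\delta')\,.
\]
The right-hand side vanishes as $\delta'\to0$.
\end{proof}

To use this near the localisation site, we have to know that the site avoids the exceptional points at which $D$ increases. Say that $y$ is a \emph{left maximum} of $F$ if $F\le F(y)$ on a left neighbourhood of $y$, and define right maxima similarly.

\begin{lemma}\label{l:flat}
Let $(A^-,A^+)$ and $(H^-,H^+)$ be independent copies of $(U,U+M)$, and let $S^\pm=A^\pm+H^\pm$. Almost surely, $S^+-S^-$ is constant in a neighbourhood of every point that is both a left maximum of $S^+$ and a right maximum of $S^-$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $A^+-A^-$, and we write $(A^-,A^+)=(U,U+M)$. Let $y$ be a point as in the statement and suppose that $M$ is not constant near $y$. Then $W(y)=M(y)$, so $y$ is a left maximum of $W$. For $v<y$ we also have $M(v)-M(y)\ge W(v)-W(y)$. Setting $X=V+H^+$, this yields $X(v)-X(y)\le S^+(v)-S^+(y)$. Hence $y$ is a left maximum of $X$ as well.

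The pair $(W,X)$ is a planar Brownian motion with drift and correlation $1/2$. Its increments to the left of a point $a$ depend only on the increments, to the left of $a$, of the four Brownian motions from which the two pairs are built. They are thus independent of the increments of $S^-$ to the right of $a$. Lemma~\ref{l:cone} now shows that no such $y$ exists.
\end{proof}

\subsection{The local form of the polymer}

The following is the main result of this section.

\begin{proposition}\label{p:local}
Let $z=(t,x)$, $z'=(t',x')$, $0\le r<s<t\wedge t'$ and $\eps>0$. There exist $\theta>0$, two independent auxiliary copies of $(U,V)$, random functions $H_N$ and $A_N$, a finite family $\mathcal I$ of non-overlapping compact intervals and an event $\Omega$, with the following properties.
\begin{enumerate}
\item $H_N$ is determined by the first copy and by $\cL_N$ on the time interval $[r,s]$. Similarly, $A_N$ is determined by the second copy and by $\cL_N$ on $[s,\infty)$. Up to constants, both are $\BM(-\theta)$.
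\item $\Omega$ is determined by $\cL$ and the two copies, and $\P(\Omega)\ge1-\eps$. On $\Omega$, each of $\pi_z(s)$ and $\pi_{z'}(s)$ lies in the interior of an interval of $\mathcal I$.
\item For $I\in\mathcal I$, let $\rho_N^I$ be the probability density on $I$ proportional to $e^{N(A_N+H_N)}$. Then $\|p^z_s-\rho^I_N\|_{L^1}\to0$ in probability on $\Omega\cap\{\pi_z(s)\in I\}$, and likewise for $z'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start the first stationary pair at time $r$ and let $(H_N^-,H_N^+)$ be its value at time $s$. Start the second at time $t\vee t'$, run it backwards, and let $(A_N^-,A_N^+)$ be its value at time $s$. It is a stationary pair at each of the times $t$ and $t'$, independent of $\cL_N$ at earlier times. We set $H_N=H_N^-$ and $A_N=A_N^-$, so that (1) holds. By Lemma~\ref{l:tame} all these functions converge in probability, and we denote their limits by dropping the index $N$. The pairs $(A^-,A^+)$ and $(H^-,H^+)$ are, up to constants, independent copies of $(U,U+M)$.

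We choose $R$, then $R'\ge|x|\vee|x'|$, and then $\theta$, so large that the following hold on an event $\Omega_0$ of probability at least $1-\eps/2$.
\begin{itemize}
\item[--] The points $\pi_z(s)$ and $\pi_{z'}(s)$ lie in $(-R,R)$.
\item[--] The maximisers of $\fh(r,\cdot)+\cL(r,\cdot\,;s,\pm R)$ lie in $(-R',R')$.
\item[--] Let $(k^-,k^+)$ be the limit of the first pair at time $r$. The maximiser of $k^++\cL(r,\cdot\,;s,-R)$ is larger than $R'$, and that of $k^-+\cL(r,\cdot\,;s,R)$ is smaller than $-R'$. The time-reversed statements hold for the second pair, both on $[s,t]$ and on $[s,t']$.
\end{itemize}
The last requirement can be met thanks to \eqref{e:argmax}.

Write $S_N^\pm=A_N^\pm+H_N^\pm$ and $\Sigma_N=h_N(s,\cdot)+\cL_N(s,\cdot\,;z)$. By Lemma~\ref{l:tame}, on $\Omega_0$ the hypotheses of Lemma~\ref{l:compare} hold with a random $\delta$ that tends to $0$ in probability. We apply its second claim to $h_N(s,\cdot)=T^N_{r,s}h_N(r,\cdot)$ and the time reversal of its first claim to $\cL_N(s,\cdot\,;z)$. This gives
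\begin{equation}\label{e:sandwich}
S_N^-\preceq_{\delta_N/N}\Sigma_N\preceq_{\delta_N/N}S_N^+\quad\text{on }[-R,R]\,,
\end{equation}
where $\delta_N\to0$ in probability on $\Omega_0$. In the limit, $S^-\preceq_0\Sigma\preceq_0S^+$. Since $\pi_z(s)$ maximises $\Sigma$, it is a left maximum of $S^+$ and a right maximum of $S^-$. By Lemma~\ref{l:flat}, $S^+-S^-$ is constant near $\pi_z(s)$. The same holds for $z'$.

Let $\mathcal I$ be a partition of $[-R,R]$ into intervals whose endpoints, other than $\pm R$, are not atoms of the laws of $\pi_z(s)$ and $\pi_{z'}(s)$. Let $\Omega\subset\Omega_0$ be the event that these two points lie in the interiors of intervals of $\mathcal I$ on which $S^+-S^-$ is constant. For a small enough mesh, $\P(\Omega)\ge1-\eps$.

On $\Omega\cap\{\pi_z(s)\in I\}$, the non-decreasing functions $A^+-A^-$ and $H^+-H^-$ are both constant on $I$. By Lemma~\ref{l:dichotomy} and \eqref{e:sandwich}, the oscillation of $N(\Sigma_N-S_N^-)$ over $I$ tends to $0$ in probability on this event. Since also $p^z_s(I)\to1$ by Lemma~\ref{l:tame}, (3) follows.
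\end{proof}

\section{The overlap}\label{s:overlap}

The aim of this section is to find the limit of the covariance in \eqref{e:cov}. We first study the densities $\rho^I_N$ and then return to the polymer.

\subsection{Gibbs measures in a Brownian potential}

The self-overlap of $\rho_N^I$ does not concentrate. However, it is asymptotically uncorrelated with every product of a function of $A_N$ and a function of $H_N$.

\begin{proposition}\label{p:quasi}
Fix $\theta\in\R$ and a compact interval $I$. Let $A$ and $H$ be independent $\BM(\theta)$, let $\rho_N$ be the probability density on $I$ proportional to $e^{N(A+H)}$, and set $Q_N=\ov{\rho_N}{\rho_N}$. Then $m(\rho_N)$ is bounded in every $L^k(\P)$, and there are $\eps_N\to0$ such that
\[
\big|\E\big[(Q_N-\tfrac16)\,\Phi(A)\Psi(H)\big]\big|\le\eps_N\|\Phi(A)\|_2\|\Psi(H)\|_2
\]
for all measurable $\Phi$ and $\Psi$.
\end{proposition}

\begin{proof}
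We pass to microscopic variables. Then $I$ becomes $[0,\lambda]$ with $\lambda=2N^2|I|$, and $A,H$ become standard Brownian motions with drift $b\lambda^{-1/2}$, for a fixed $b$. For a function $S$ on $[0,\lambda]$, write
\[
\rho_S=\frac{e^S}{\int e^S}\,,\qquad F_S(y)=\int_0^y\rho_S\,,\qquad m_S=\Big(\int\rho_S^3\Big)^{1/2},\qquad\bar Q(S)=\int\rho_S^2-\frac16\,.
\]
The moment bound is Lemma~\ref{l:gibbs}. Let $A',H'$ be independent copies of $A,H$. Two applications of the Cauchy--Schwarz inequality show that we can take
\[
\eps_N^4=\E\big[\bar Q(A+H)\,Y\big]\,,\qquad Y=\bar Q(A+H')\,\bar Q(A'+H)\,\bar Q(A'+H')\,.
\]

\emph{Step 1: integration by parts.} Drop the index when $S=A+H$, and set $u=\rho\,(F-\frac12)$. Let $D_y$ be the derivative in the direction that adds $\one_{[y,\lambda]}$ to both $A$ and $H$. We claim that
\begin{equation}\label{e:IBP}
\E[\bar Q(A+H)Y]=\frac12\,\E\big[(\rho(0)+\rho(\lambda))Y\big]-\E\int_0^\lambda u(y)\,D_yY\,dy\,.
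\end{equation}
Replace the four Brownian motions by their linear interpolations on a grid of mesh $\delta$. Then $u'=uS'+\rho^2$, and hence
\[
\int\rho^2=\frac12\big(\rho(0)+\rho(\lambda)\big)-\sum_j\bar u_j\,\Delta_jS\,.
\]
Here $\Delta_jS$ is the increment of $S$ over the $j$th cell and $\bar u_j$ is the average of $u$ over that cell. The drift of $S$ does not contribute to the sum, because $\int u=\int_0^1(v-\frac12)\,dv=0$.

We multiply by $Y$ and integrate by parts in the Gaussian variables $\Delta_jA$ and $\Delta_jH$. Increasing either of them adds to $S$ the ramp $\chi_j$ which rises from $0$ to $1$ across the $j$th cell. The corresponding derivatives are
\[
\partial_j\rho=\rho\Big(\chi_j-\int\rho\chi_j\Big)\,,\qquad\partial_jF(y)=\int_0^y\rho\chi_j-F(y)\int\rho\chi_j\,.
\]
On the $j$th cell, $\chi_j$ has average $\frac12$. Up to $O(\delta)$, we have there $\int\rho\chi_j=1-F(y)$ and $\int_0^y\rho\chi_j=0$. Therefore, as $\delta\to0$,
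\[
2\delta\sum_j\partial_j\bar u_j\longrightarrow2\int\rho\,\big((F-\tfrac12)^2-F(1-F)\big)=2\Big(\frac1{12}-\frac16\Big)=-\frac16\,.
\]
The terms in which the derivative falls on $Y$ converge to $\int u\,D_yY$. For fixed $\lambda$, all these quantities are bounded, uniformly in $\delta$, by a constant times an exponential of the supremum norms of the four Brownian motions. Dominated convergence gives \eqref{e:IBP}.

\emph{Step 2: both terms vanish.} The first term in \eqref{e:IBP} tends to $0$ by Lemma~\ref{l:gibbs}. For the second, note that the derivative of $\bar Q$ at $S$ in the direction $\one_{[y,\lambda]}$ is
\[
2F_S(y)\int_y^\lambda\rho_S^2-2(1-F_S(y))\int_0^y\rho_S^2\,.
\]
By Cauchy--Schwarz, its absolute value is at most $2m_S\sqrt{F_S(1-F_S)}(y)$. The derivative $D_y$ acts on the first two factors of $Y$, and their contributions are symmetric. By Hölder's inequality and Lemma~\ref{l:gibbs}, it suffices to show that the bounded random variable
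\[
\int\rho_{A+H}\,\sqrt{F_{A+H'}(1-F_{A+H'})}
\]
tends to $0$ in probability. In macroscopic variables, the two Gibbs measures concentrate at the maximisers over $I$ of $A+H$ and $A+H'$. These are almost surely unique and interior. They are distinct by Lemma~\ref{l:cone}, since the two processes have correlation $1/2$. This completes the proof.
\end{proof}

\subsection{The law of large numbers}

We can now identify the limiting overlap.

\begin{theorem}\label{t:overlap}
For all $z=(t,x)$ and $z'=(t',x')$ with $t,t'>0$,
\[
\int_0^{t\wedge t'}\ov{p^z_s}{p^{z'}_s}\,ds\longrightarrow\frac16\,\Leb\{s\in(0,t\wedge t')\,:\,\pi_z(s)=\pi_{z'}(s)\}\qquad\text{in }L^2(\P)\,.
\]
\end{theorem}

\begin{proof}
Let $E_s=\{\pi_z(s)=\pi_{z'}(s)\}$ and $X_N(s)=\ov{p^z_s}{p^{z'}_s}-\frac16\one_{E_s}$. By \eqref{e:interp} and Lemma~\ref{l:moments}, each norm $\|X_N(s)\|_k$ is bounded, uniformly in $N$, by an integrable function of $s$. By dominated convergence, it suffices to show that $\E X_N(s)X_N(s')\to0$ for fixed $0<s<s'<t\wedge t'$.

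Fix $\eps>0$. We apply Proposition~\ref{p:local} twice, with independent auxiliary variables: to the times $0<s$ and to the times $s<s'$. Objects arising from the second application carry a prime. Let $Q^I_N=\ov{\rho^I_N}{\rho^I_N}$, and let $Y_I$ be the indicator of $\Omega\cap E_s\cap\{\pi_z(s)\in I\}$. We claim that, in probability,
\begin{equation}\label{e:approx}
\one_\Omega\,X_N(s)-\sum_{I\in\mathcal I}Y_I\,\big(Q^I_N-\tfrac16\big)\longrightarrow0\,.
\end{equation}
Indeed, on $E_s^c$ the two polymers concentrate at distinct points, so their overlap tends to $0$ by Cauchy--Schwarz and \eqref{e:interp}. On $\{Y_I=1\}$, both are close to $\rho_N^I$ in $L^1$, and \eqref{e:interp} applies again. In both cases we use the moment bounds on $m$ from Lemma~\ref{l:moments} and Proposition~\ref{p:quasi}. These bounds also show that \eqref{e:approx} holds in every $L^k(\P)$. The same is true at time $s'$.

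The complement of $\Omega\cap\Omega'$ contributes at most $C\sqrt\eps$ to $\E X_N(s)X_N(s')$, with $C$ independent of $\eps$ and $N$. It thus remains to prove that, for fixed $I$ and $I'$,
\begin{equation}\label{e:goal}
\E\big[Y_IY'_{I'}\,(Q^I_N-\tfrac16)(Q'^{I'}_N-\tfrac16)\big]\longrightarrow0\,.
\end{equation}

Let $\Xi^-_N$ consist of the restriction of $\cL_N$ to $[0,s]$ and of the auxiliary variables used for $H_N$. Let $\Xi^+_N$ consist of the restriction of $\cL_N$ to $[s,\infty)$ and of all the remaining auxiliary variables. These two collections are independent, and they converge almost surely to their analogues $\Xi^\pm$ for $\cL$. By Proposition~\ref{p:local}(1), $H_N$ is a function of $\Xi_N^-$, while $A_N$ and $Q'^{I'}_N$ are functions of $\Xi_N^+$.

By the composition law, $Y_IY'_{I'}$ is a function of $(\Xi^+,\Xi^-)$. It can therefore be approximated in $L^2(\P)$ by finite sums of products $\Phi(\Xi^+)\Psi(\Xi^-)$, with $\Phi$ and $\Psi$ bounded and continuous. In each product we may replace $\Xi^\pm$ by $\Xi^\pm_N$, at a cost which vanishes as $N\to\infty$. Since the overlaps are bounded in $L^4(\P)$, \eqref{e:goal} reduces to
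\[
\E\Big[(Q^I_N-\tfrac16)\cdot\Phi(\Xi_N^+)(Q'^{I'}_N-\tfrac16)\cdot\Psi(\Xi_N^-)\Big]\longrightarrow0\,.
\]
After conditioning the second factor on the increments of $A_N$ and the third on those of $H_N$, this is Proposition~\ref{p:quasi}.
\end{proof}

\section{Convergence of the passive component}\label{s:proofs}

In this final section we prove the results announced in the introduction.

\subsection{Convergence to the fixed point}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
By Lemma~\ref{l:tame}, $h_N(z)\to\fh(z)$ and $\int p^z_0\varphi\to\varphi(\pi_z(0))$ in probability. By Theorem~\ref{t:overlap}, the conditional covariance in \eqref{e:cov} converges in probability to that of Definition~\ref{d:FP}. Since $g_N$ is conditionally Gaussian, the joint characteristic functions converge.
\end{proof}

From now on, $f$ is a $\BM(0)$ and $\varphi=0$. Then $h_N(s,\cdot)$ and $\fh(s,\cdot)$ are $\BM(0)$ for every $s$, up to constants, and are independent of the noise after time $s$.

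\subsection{The coalescence time}

Let $X(x)=\pi_{(1,x)}(0)$, and let $a(x)=\P(X(0)\neq X(x))$ for $x>0$. By the last property in Theorem~\ref{t:inputs}(1), $X$ is almost surely non-decreasing along any fixed finite set. The process $X(x)-x$ is stationary.

\begin{lemma}\label{l:a}
We have $a(x)\to1$ as $x\to\infty$, and $a(x)=x^{1+o(1)}$ as $x\downarrow0$.
\end{lemma}

\begin{proof}
The first claim follows from stationarity. The function $a$ is non-decreasing and subadditive, so that $a(x)\ge cx$ for $x\le1$.

For the upper bound, let $R\ge2$ and $\theta=8R$. Start an auxiliary stationary pair at time $1$, run it backwards, and let $(A^-,A^+)$ be its limit at time $0$. Set $S^\pm=f+A^\pm$. We use \eqref{e:argmax} and let $N\to\infty$ in Lemma~\ref{l:compare}. Outside an event of probability at most $C_kR^{-k}$, for any $k$, we find that $X(0),X(1)\in[-R,R]$ and
\[
A^-\preceq_0\cL(0,\cdot\,;1,x)\preceq_0A^+\quad\text{on $[-2R,2R]$, for all }x\in[0,1]\,.
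\]
In that case, each $X(j/n)$ with $0\le j\le n$ belongs to the set $\mathcal Y$ of points $y\in[-R,R]$ such that $S^+\le S^+(y)$ on $[y-1,y]$ and $S^-\le S^-(y)$ on $[y,y+1]$. Counting the indices $j$ with $X(j/n)\neq X((j+1)/n)$, we obtain
\begin{equation}\label{e:count}
a(1/n)\le n^{-1}\,\E|\mathcal Y|+C_kR^{-k}\,.
\end{equation}

To bound $\E|\mathcal Y|$, represent $(A^-,A^+)$ as $(U,U+M)$ and consider a cell $[b,b+\delta]$ with $\delta\le\theta^{-2}$. Let $O$ be the sum of the oscillations of $f+U$ and of $W$ over the cell. Then $\E O^2\le C\delta$, and $O$ bounds the oscillations of both $S^+$ and $S^-$ there. If the cell meets $\mathcal Y$, then
\[
\max_{[b-1/2,\,b]}S^+\le S^+(b)+O\,,\qquad\max_{[b+\delta,\,b+\delta+1/2]}S^-\le S^-(b+\delta)+O\,.
\]
The increments of $S^+$ to the left of the cell, the variable $O$, and the increments of $S^-$ to the right of the cell are independent. Both $S^\pm$ are Brownian motions with drifts $\pm\theta$. Given $O$, each of the two events thus has probability at most $C\theta O$, and the cell meets $\mathcal Y$ with probability at most $C\theta^2\delta$. Fatou's lemma gives $\E|\mathcal Y|\le CR\theta^2$. We conclude by taking for $R$ an arbitrarily small power of $n$ in \eqref{e:count}.
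\end{proof}

Let $\tau$ be a random variable with $\P(\tau>u)=a(u^{-2/3})$ for almost every $u>0$. By Lemma~\ref{l:a}, $\tau\in(0,\infty)$ almost surely and
\begin{equation}\label{e:tail}
\P(\tau>u)=u^{-2/3+o(1)}\qquad\text{as }u\to\infty\,.
\end{equation}
By the composition law, if $r<s$ then every maximiser at time $r$ for the point $(s,\pi_z(s))$ is also a maximiser for $z$. Hence two geodesics that agree at time $s$ agree at every earlier time at which their maximisers are unique. Up to a null set, the times at which $\pi_{(t,0)}$ and $\pi_{(t,x)}$ differ therefore form an interval ending at $t$. By stationarity and scaling, the two geodesics differ at time $t-u$ with probability $a(xu^{-2/3})$. Definition~\ref{d:FP} now gives
\begin{equation}\label{e:incr}
G(t,x)-G(t,0)\overset{\rm law}=\sqrt{\tfrac23\min(t,x^{3/2}\tau)}\;\mathcal N\,,
\end{equation}
where $\mathcal N$ is a standard Gaussian independent of $\tau$.

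\begin{proof}[Proof of Theorem~\ref{t:multi}]
By \eqref{e:cov}, \eqref{e:interp} and Lemma~\ref{l:moments}, all moments of $g_N(1,x)$ are bounded uniformly in $N$. Theorem~\ref{t:conv} and \eqref{e:incr} then yield
\[
\mathcal S_q(x)=(2/3)^{q/2}\,\E|\mathcal N|^q\;\E\big[\min(1,x^{3/2}\tau)^{q/2}\big]\,.
\]
For $q<4/3$ we have $\E\tau^{q/2}<\infty$ by \eqref{e:tail}, and monotone convergence gives $\mathcal S_q(x)\sim c_qx^{3q/4}$. For $q\ge4/3$, \eqref{e:tail} shows that the last expectation is $x^{1+o(1)}$.
\end{proof}

\subsection{The steady state}

To exchange the limits $t\to\infty$ and $N\to\infty$, we need a coalescence estimate that is uniform in both. Fix $x>0$ and let $d(\ell)=\|p^{(t,x)}_{t-\ell}-p^{(t,0)}_{t-\ell}\|_{L^1}$ for $0<\ell\le t$. Both polymers evolve backwards in time with the same Markov kernel, so $d$ is non-increasing.

\begin{lemma}\label{l:TV}
There is $C=C(x)$ such that $\P(d(\ell)>\ell^{-4})\le C\ell^{-1/8}$ for all $N\ge1$ and $1\le\ell\le t$.
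\end{lemma}

\begin{proof}
We may assume that $\ell$ is large. Set $K=\ell^{1/24}$, $R'=2K\ell^{2/3}$ and $\theta=4R'/\ell=8\ell^{-7/24}$. Start an auxiliary stationary pair at time $t-\ell$, and let $D_N$ be the difference of its components at time $t$. By Lemma~\ref{l:exit}, the following hold outside an event of probability $CK^{-3}=C\ell^{-1/8}$, with $\delta=4\exp(-\ell^{1/3}/2)$. Both polymers give mass at most $\delta$ to the complement of $[-R',R']$, and the first hypothesis of Lemma~\ref{l:compare} holds with $R=x$.

Up to an additive constant, the logarithm of the ratio of the two densities at $w$ is
\[
N\big(\cL_N(t-\ell,w;t,x)-\cL_N(t-\ell,w;t,0)\big)\,.
\]
By Lemma~\ref{l:compare}, its oscillation over $[-R',R']$ is at most $N(D_N(x)-D_N(0))+2\delta$. Hence $d(\ell)\le C\big(N(D_N(x)-D_N(0))+\delta\big)$.

By \eqref{e:pair}, the variable $N(D_N(x)-D_N(0))$ is stochastically dominated by $\int_0^xe^{NW}\big/\int_{-\infty}^0e^{NW}$. Let $b=\ell^{1/8}$. The process $W$ has variance $4$ and drift $2\theta$, so it reaches the level $3b$ on $(-\infty,0]$ with probability $e^{-3\theta b}\ge1-24\ell^{-1/6}$. Outside a further event of probability $Ce^{-cb^2}$, it then exceeds $2b$ on an interval of length $1$ in $(-\infty,0]$ and stays below $b$ on $[0,x]$. In this case the ratio of integrals is at most $xe^{-b}$, which proves the claim.
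\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:steady}]
Fix $x_1,\dots,x_n$ and let $\nu^N_t$ be the law of $(g_N(t,x_i)-g_N(t,0))_{i\le n}$. For $r=2^j<t$, we split the integral against $\eta$ into the contributions of the macroscopic time intervals $[t-r,t]$ and $[0,t-r]$. By stationarity, the first has law $\nu_r^N$.

Consider the second contribution for one point $x_i$, which by symmetry we may take to be positive. By Lemma~\ref{l:TV}, outside an event of probability $C2^{-j/8}$ we have $d(2^k)\le2^{-4k}$ for all $k\ge j$ with $2^k<t$. By \eqref{e:interp} and the monotonicity of $d$, the conditional variance is then at most
\[
4\sum_{k\ge j,\ 2^k<t}2^{-2k}\int_{2^k}^{2^{k+1}\wedge t}\Big(m\big(p^{(t,x_i)}_{t-\ell}\big)+m\big(p^{(t,0)}_{t-\ell}\big)\Big)\,d\ell\,.
\]
By Lemma~\ref{l:moments}, this sum has expectation at most $C2^{-j}$.

It follows that the L\'evy--Prokhorov distance between $\nu^N_t$ and $\nu^N_{2^j}$ tends to $0$ as $j\to\infty$, uniformly over $t\ge2^j$ and $N\ge1$. Therefore $\nu_t^N$ converges as $t\to\infty$, uniformly in $N$. The case $N=1$ defines $g^\infty$, and for general $N$ the limit is the law of $(N^{-3/2}g^\infty(2N^2x_i))_{i\le n}$. For fixed $t$, the limit as $N\to\infty$ exists by Theorem~\ref{t:conv}. Hence both iterated limits exist and coincide, which gives the existence of $G^\infty$ and the convergence to it.

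Replacing $N$ by $\lambda N$ in this convergence shows that $G^\infty(\lambda^2\,\cdot)$ has the law of $\lambda^{3/2}G^\infty$. Finally, \eqref{e:incr} shows that $G^\infty(1)$ has the law of $\sqrt{2\tau/3}\,\mathcal N$, so that the tail estimate follows from \eqref{e:tail}.
\end{proof}

\appendix

\section{Two estimates on Brownian motion}

The first estimate excludes simultaneous local maxima of correlated Brownian motions.

\begin{lemma}\label{l:cone}
Let $(W,X)$ be a planar Brownian motion with constant drift and correlation $1/2$, and let $S$ be a Brownian motion with constant drift. Assume that, for every $a$, the increments of $(W,X)$ to the left of $a$ are independent of those of $S$ to the right of $a$. Then, almost surely, no point is a left maximum of both $W$ and $X$ and a right maximum of $S$. In particular, $W$ and $X$ have no common local maximum.
\end{lemma}

\begin{proof}
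Fix $\delta>0$. The linear map that decorrelates $(W,X)$ sends a quadrant to a wedge of angle $2\pi/3$. In the absence of drift, the probability that $W$ and $X$ both stay below $\omega$ on an interval of length $\delta$, starting from $0$, is therefore $O(\omega^{3/2})$, see \cite{BS}. With drift it is $O(\omega^{4/3})$, by Girsanov's theorem and Hölder's inequality. The corresponding probability for $S$ is $O(\omega)$.

Divide a bounded interval into cells of length $\eps$ and let $\omega=\eps^{4/9}$. Almost surely, for small $\eps$, the three processes oscillate by less than $\omega$ on every cell. Suppose that the cell $[a,a+\eps]$ contains a point as in the statement, with neighbourhoods of size $2\delta$. Then $W\le W(a)+\omega$ and $X\le X(a)+\omega$ on $[a-\delta,a]$, while $S\le S(a+\eps)+\omega$ on $[a+\eps,a+\eps+\delta]$. By independence, the probability that this happens for some cell is $O(\eps^{-1}\omega^{7/3})=O(\eps^{1/27})$. We let $\eps\to0$ and take a countable union over $\delta$ and the bounded interval. The last claim is the case $S=W$.
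\end{proof}

The second estimate concerns the Gibbs measures of Proposition~\ref{p:quasi}.

\begin{lemma}\label{l:gibbs}
Fix $b\in\R$. Let $S$ be a Brownian motion on $[0,\lambda]$ with variance $2$ and drift $b\lambda^{-1/2}$, and let $\rho=e^S/\int e^S$. As $\lambda\to\infty$, all moments of $\int\rho^3$ stay bounded and all moments of $\rho(0)$ and $\rho(\lambda)$ tend to $0$.
\end{lemma}

\begin{proof}
The Cameron--Martin density of the drift is bounded in $L^2$ uniformly in $\lambda$, so we may take $b=0$. Let $J_v=\int_0^ve^S$. Bougerol's identity \cite{Bou} states that, for independent standard Brownian motions $\beta$ and $\tilde\beta$, the variable $\sinh\beta_t$ has the law of $\tilde\beta(\int_0^te^{2\beta})$. Comparing densities at $0$ gives $\E J_v^{-1/2}=v^{-1/2}$.

For $v\ge1$ write $J_v=J_{1/2}+e^{S(1/2)}\tilde J_{v-1/2}$, with $\tilde J$ an independent copy of $J$. For $k\ge\frac12$ we obtain
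\[
\E J_v^{-k}\le\E\big[J_{1/2}^{1/2-k}e^{-S(1/2)/2}\big]\,\E\tilde J_{v-1/2}^{-1/2}\le C_kv^{-1/2}\,.
\]
Now $\rho(y)$ has the law of $(J_y+\tilde J_{\lambda-y})^{-1}$. Let $k\ge1$ and $\lambda\ge2$. For $1\le y\le\lambda-1$, we get
\[
\E\rho(y)^k\le\E J_y^{-k/2}\,\E\tilde J_{\lambda-y}^{-k/2}\le C_k\big(y(\lambda-y)\big)^{-1/2}.
\]
For the other values of $y$, keeping only the longer side gives $\E\rho(y)^k\le C_k\lambda^{-1/2}$. This proves the claim on $\rho(0)$ and $\rho(\lambda)$, and shows that $\E\int\rho^k$ is bounded. Finally, $(\int\rho^3)^k\le\int\rho^{2k+1}$ by Jensen's inequality.
\end{proof}

\end{document}
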